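\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\title{Kernel Functions for Higher Order Difference Operators\\ of van Diejen Type and Their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the kernel functions of Cauchy type and of dual Cauchy type for the elliptic van Diejen operator intertwine the whole commuting families, in any two numbers of variables. The commuting operators are given by explicit finite formulas, and the kernel identities extend to their deformed versions. As an application, the deformed elliptic van Diejen operator is shown to be completely integrable.
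\end{abstract}

\tableofcontents

\section{Introduction}

When two operators, one in $x=(x_1,\dots,x_m)$ and the other in $y=(y_1,\dots,y_n)$, have the same effect on a meromorphic function $\Phi(x;y)$, that function is called a \emph{kernel function} for them. Kernel functions carry eigenfunctions of one operator to eigenfunctions of the other. For an integrable system, one wants a single kernel function to serve all the commuting operators at once.

The elliptic difference operator of type $BC$ was introduced by van Diejen \cite{vD}, and its integrability in any number of variables is due to Komori and Hikami \cite{KH}. Ruijsenaars \cite{Ru} found a kernel function of Cauchy type for $m=n$. Komori, Noumi and Shiraishi \cite[Theorem 2.3]{KNS} obtained kernel functions of Cauchy and dual Cauchy type for all $m,n$, under a balancing condition. These results concern the first operator of the family. In \cite[Appendix A]{KNS} it is conjectured that the kernel of Cauchy type intertwines the higher operators as well.

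Several cases of this conjecture are known. Masuda \cite{Ma} settled the trigonometric case. In the elliptic case with $m=n$, the determinantal identities of Komori, Masuda and Noumi \cite{KMN} cover the situation where the coupling equals the step size. Also for $m=n$, the Fourier transformation of Rains \cite{Ra1,Ra2}, whose kernel specializes to the Cauchy kernel, preserves the filtered algebra of commuting operators. In another direction, Atai \cite{At} introduced a deformed elliptic van Diejen operator in two kinds of variables and proved kernel identities for it, again at first order. Commuting families for deformed operators have been constructed in the trigonometric $BC$ case by Feigin and Silantyev \cite{FS}, and in the elliptic case of type $A$ by Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR}.

In this paper we prove the conjecture in the elliptic case for all $m$ and $n$. We construct explicit generators $H_k$ of the commuting family, normalized so that $H_k^x\Phi=H_k^y\Phi$ holds exactly for every $k$. We prove the corresponding statement of dual Cauchy type, and more generally kernel identities of all orders for two deformed systems. All of these are cases of one transformation formula for multiple elliptic sums. As an application we obtain the complete integrability of Atai's operator.

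Several of our tools come from earlier work. The shape of $H_k$ goes back to \cite{vD}, and multiple principal specialization is used as in \cite{KN,KMN,HLNR}. The proof of commutativity through preservation of holomorphy and self-adjointness adapts an idea of Rains \cite{Ra2}. The proof of algebraic independence by a specialization of parameters follows \cite{HLNR}.

The results are stated in Section 2. The kernel identities are derived in Section 3, and Section 4 treats commutativity. Appendix A shows that the balancing condition cannot be dropped.

\section{Kernel functions for higher order operators}

\subsection{The van Diejen operator}

Let $[u]$ be the Weierstrass function $\sigma(u;\Omega)$ of a lattice $\Omega$, possibly multiplied by the exponential of a constant times $u^2$. With $e(u)=\exp(2\pi\sqrt{-1}u)$ we have
\[
[u+\omega]=\pm\, e\bigl(\eta_\omega(u+\tfrac12\omega)\bigr)[u]\qquad(\omega\in\Omega),
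\]
where $\eta_\omega$ is additive in $\omega$ and the sign is $+$ exactly for $\omega\in2\Omega$. A double sign inside an argument denotes a product, as in $[u\pm u']=[u+u'][u-u']$. We write $G(u|\delta)$ for any nonzero meromorphic solution of $G(u+\delta|\delta)=[u]G(u|\delta)$.

The parameters are $\delta$, $\kappa$ and $\mu=(\mu_1,\dots,\mu_8)$. We put
\begin{gather*}
v=\tfrac12(\delta+\kappa),\qquad c=c(\mu)=\sum_{s=1}^8\mu_s-4v,\qquad [u]_k=[u][u-\kappa]\cdots[u-(k-1)\kappa],\\
\nu=(v-\mu_2,\ v-\mu_1,\ v-\mu_3,\dots,v-\mu_8).
\end{gather*}
The map $\mu\mapsto\nu$ is an involution, and $c(\nu)=-c(\mu)$. Unless stated otherwise the parameters are \emph{generic}. This means that they avoid a countable union of proper analytic subsets of the parameter space, or of the hyperplane given by a balancing condition when one is imposed.

For $\xi\in\Z^m$ let $T^\xi f(x)=f(x+\xi\delta)$. For $\epsilon\in\{0,\pm1\}^m$ let $J$ be the support of $\epsilon$, and put $|\epsilon|=|J|$ and $z_i=\epsilon_ix_i$. Define
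\begin{equation}\label{Veps}
V_\epsilon(x)=\prod_{i\in J}\frac{\prod_s[z_i+\mu_s]}{[2z_i][2z_i+\delta]}
\prod_{\substack{i,j\in J\\ i<j}}\frac{[z_i+z_j+\kappa][z_i+z_j+2v]}{[z_i+z_j][z_i+z_j+\delta]}
\prod_{\substack{i\in J\\ j\notin J}}\frac{[z_i\pm x_j+\kappa]}{[z_i\pm x_j]}.
\end{equation}
Let $X_x(z)=\prod_j[z\pm x_j+\kappa]/[z\pm x_j]$ and $z_\omega=\frac12(\omega-\delta)$. Up to a constant factor, the operator of \cite[Section 2.3]{KNS} is
\begin{gather}
E=E_x^{(\mu|\delta,\kappa)}=\sum_{|\epsilon|=1}V_\epsilon(x)T^\epsilon+A^0(X_x,2m\kappa),\notag\\
A^0(X,w)=\sum_{\omega\in\Omega/2\Omega}e\bigl(-\eta_\omega(\omega+\kappa-\delta+\tfrac12(c+w))\bigr)\frac{\prod_s[z_\omega+\mu_s]}{2[\kappa][\kappa-\delta]}\,X(z_\omega).\label{A0}
\end{gather}
It is symmetric in the $\mu_s$, so the exchange of $\mu_1$ and $\mu_2$ in $\nu$ matters only for the normalization below.

Let $W=\{\pm1\}^m\rtimes\mathfrak S_m$. Let $\cD_m$ be the algebra of $W$-invariant finite sums $\sum_\xi c_\xi(x)T^\xi$ whose meromorphic coefficients have the same kind of quasi-periodicity as those of $E$:
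\begin{equation}\label{qp}
c_\xi(x+\omega e_i)=e\bigl(\eta_\omega\xi_i(c+2m\kappa)\bigr)c_\xi(x)\qquad(\omega\in\Omega).
\end{equation}
Here $e_i$ is a unit vector. We denote by $\cA_m(\mu|\delta,\kappa)$ the commutant of $E$ in $\cD_m$. Working with the commutant makes our statements independent of any particular construction of the higher operators.

\subsection{Higher order operators}

A \emph{list} is a tuple $\alpha=(\alpha_1,\dots,\alpha_M)$ of even length, and its \emph{weight} is $w(\alpha)=\sum_i(2\alpha_i+\kappa)$. Put
\[
X_\alpha(z)=\prod_i\frac{[z+\kappa+\alpha_i]}{[z-\alpha_i]},\qquad
Y_\alpha(z)=X_\alpha(-v-z)=\prod_i\frac{[z+v-\kappa-\alpha_i]}{[z+v+\alpha_i]}.
\]
For $\lambda\in\N^M$, the \emph{nodes} of $(\alpha,\lambda)$ are the points $\alpha_i-l\kappa$ with $0\le l<\lambda_i$. We write $f\{\alpha,\lambda\}$ for the product of the values of a function $f$ at the nodes. Define
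\begin{multline}\label{Vlam}
V_\lambda(\alpha;\mu)=\prod_i\frac{\prod_s[\alpha_i+\mu_s]_{\lambda_i}}{[\lambda_i\kappa]_{\lambda_i}[2\alpha_i+2v-\lambda_i\kappa]_{\lambda_i}}
\prod_{i<j}\frac{[\alpha_i-\alpha_j-(\lambda_i-\lambda_j)\kappa]}{[\alpha_i-\alpha_j]}\\
\times\prod_{i<j}\frac{[\alpha_i+\alpha_j+\kappa]_{\lambda_i+\lambda_j}}{[\alpha_i-\alpha_j-\kappa]_{\lambda_i}[\alpha_j-\alpha_i-\kappa]_{\lambda_j}}\,
\frac{[\alpha_i+\alpha_j+2v]_{\lambda_j}}{[\alpha_i+\alpha_j+2v-\lambda_i\kappa]_{\lambda_j}},
\end{multline}
where the last quotient is read as $1$ if $\lambda_i=0$. This expression is invariant under simultaneous permutations of $\alpha$ and $\lambda$.

Given $w$, put
\[
w'=w+c,\quad a=\mu_1+\tfrac12w-\kappa,\quad b=\nu_1+\tfrac12w'-\kappa,\quad \alpha^0=(-\mu_1,a),\quad \beta^0=(-\nu_1,b).
\]
The lists $\alpha^0$ and $\beta^0$ have weights $w$ and $w'$, and they are exchanged by $(\mu,w)\leftrightarrow(\nu,w')$. Let
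\begin{equation}\label{uk}
u_k(w;\mu)=\frac{f_k\,[b-a+\kappa-v]_k}{[k\kappa]_k[2a+\delta]_k[a+b+v-(k-1)\kappa]_k},\quad
f_k=[a-\mu_1+\kappa]_k[a-\mu_2+\delta]_k\prod_{s=3}^8[a+\mu_s]_k .
\end{equation}
For lists $\alpha,\beta$ we consider the finite sums
\begin{equation}\label{S}
S_k(\alpha,\beta;\mu)=\sum_{|\lambda|\le k}V_\lambda(\alpha;\mu)\,Y_\beta\{\alpha,\lambda\}\,U_{k-|\lambda|}(\alpha-\kappa\lambda;\mu),
\end{equation}
in which the functions $U_k$ are defined by requiring, with $w=w(\alpha)$,
\begin{equation}\label{defU}
S_k(\alpha,\beta^0;\mu)=\sum_{j=0}^kV_{(0,j)}(\beta^0;\nu)\,Y_\alpha\{\beta^0,(0,j)\}\,u_{k-j}(w'-2j\kappa;\nu).
\end{equation}
The term $\lambda=0$ on the left is $U_k(\alpha;\mu)$. Thus $U_0=1$, and \eqref{defU} gives each $U_k$ as a finite sum of products and quotients of brackets. We set $U_k=0$ for $k<0$, and often omit $\mu$.

Now take variables $x=(x_1,\dots,x_m)$ and $\tilde x=(\tilde x_1,\dots,\tilde x_{\tilde m})$, and form the list
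\[
\alpha=\langle x,\tilde x\rangle=(x_1,-x_1,\dots,x_m,-x_m,\ \tilde x_1-v,-\tilde x_1-v,\dots,\tilde x_{\tilde m}-v,-\tilde x_{\tilde m}-v)
\]
of weight $2m\kappa-2\tilde m\delta$. Attach to the entry $\pm x_i$ the shift of $x_i$ by $\pm\delta$, and to the entry $\pm\tilde x_j-v$ the shift of $\tilde x_j$ by $\mp\kappa$. Let $T^\lambda$ be the product of these shifts with multiplicities $\lambda$, and define
\begin{equation}\label{H}
H_k^{x,\tilde x}(\mu)=\sum_{|\lambda|\le k}V_\lambda(\alpha)\,U_{k-|\lambda|}(\alpha-\kappa\lambda)\,T^\lambda .
\end{equation}
By \eqref{Vlam}, a nonzero term uses at most one of the two entries belonging to each variable, and uses an entry $\pm x_i$ at most once.

Every denominator in \eqref{H} has one of the forms $[l\kappa]$ with $l\neq0$, $[\alpha_i-\alpha_j+l\kappa]$ with $i\ne j$, or $[\alpha_i+\alpha_j+\delta-l\kappa]$ with $l\ge0$, or else it depends on $\mu_2$ when $w$ and $w'$ are held fixed. So none vanishes identically, even under the balancing conditions below. When $\tilde m=0$ we write $H_k^x$, and $U_k(x)$ for the value of $U_k$ at $(x_1,-x_1,\dots,x_m,-x_m)$.

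\begin{theorem}\label{thm:ops}
We have
\begin{equation}\label{Hx}
H_k^x=\sum_{\epsilon\in\{0,\pm1\}^m}V_\epsilon(x)\,U_{k-|\epsilon|}(x_{J^c})\,T^\epsilon ,
\end{equation}
where $x_{J^c}=(x_j)_{j\notin J}$. The operator $H_1^x$ differs from $E$ by an additive constant, and $H_k^x=0$ for $k>m$. The operators $H_1^x,\dots,H_m^x$ commute, and they freely generate $\cA_m(\mu|\delta,\kappa)$.
\end{theorem}

The existence of a commuting family is known \cite{KH,Ra2}. What we need is the explicit choice of generators. A trigonometric counterpart of the statement on the commutant is in \cite{LS}.

\subsection{Kernel functions of Cauchy type and of dual Cauchy type}

The two kernel functions of \cite{KNS} are
\[
\Phi(x;y|\delta,\kappa)=\prod_{i=1}^m\prod_{l=1}^nG\bigl(\pm x_i\pm y_l+\tfrac12(\delta-\kappa)\,\big|\,\delta\bigr),\qquad
\Psi(x;y)=\prod_{i=1}^m\prod_{l=1}^n[x_i\pm y_l].
\]
Let $\widetilde H_k^y(\nu)$ be the operator \eqref{H} with parameters $\nu$ and the list $\langle\emptyset,y\rangle$. It is a difference operator of step $\kappa$, and a $BC$ analogue of the operators of Noumi and Sano \cite{NS}.

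\begin{theorem}\label{thm:main}
Let $m,n\geq 0$ be arbitrary.
\begin{enumerate}
\item[(1)] If $2(m-n)\kappa+c=0$, then for all $k\ge0$
\[
H_k^x(\mu)\,\Phi(x;y|\delta,\kappa)=H_k^y(\nu)\,\Phi(x;y|\delta,\kappa).
\]
\item[(2)] If $2m\kappa+2n\delta+c=0$, then for all $k\ge0$
\[
H_k^x(\mu)\,\Psi(x;y)=\widetilde H_k^y(\nu)\,\Psi(x;y).
\]
Here $\widetilde H_k^y(\nu)$ belongs to $\cA_n(\mu|\kappa,\delta)$, and $\widetilde H_1^y(\nu)+([\delta]/[\kappa])E_y^{(\mu|\kappa,\delta)}$ is a constant.
\end{enumerate}
\end{theorem}

The case $k=1$ is \cite[Theorem 2.3]{KNS}. For $k>n$, statement (1) says that $H_k^x$ annihilates $\Phi$.

Our generators have poles at special values of the parameters. The following form of (1) needs no genericity beyond the conditions
\begin{equation}\label{nondeg}
l\delta\notin\Omega\quad(l=1,2,\dots),\qquad \kappa,\ \kappa+\delta,\ \kappa-\delta\notin\Omega .
\end{equation}

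\begin{theorem}\label{thm:all}
Assume only \eqref{nondeg}, with $\mu$ arbitrary. Then $\cA_m(\mu|\delta,\kappa)$ is a polynomial ring in $m$ generators. If $m\ge n$ and $2(m-n)\kappa+c=0$, there is a surjective homomorphism $\pi\colon\cA_m(\mu|\delta,\kappa)\to\cA_n(\nu|\delta,\kappa)$ such that $C_x\Phi=\pi(C)_y\Phi$ for every $C$.
\end{theorem}

For $m<n$ one exchanges the two sets of variables.

\subsection{Deformed operators}

The first of the operators \eqref{H} is
\begin{equation}\label{H1}
H_1^{x,\tilde x}=\sum_iV_{e_i}(\alpha)T^{e_i}+A^0(X_\alpha,w(\alpha))+\text{const},\qquad\alpha=\langle x,\tilde x\rangle ,
\end{equation}
as we show in Lemma \ref{lem:U1}. Up to gauge and normalization, this is the deformed van Diejen operator of \cite{At}. For further variables $y=(y_1,\dots,y_n)$ and $\tilde y=(\tilde y_1,\dots,\tilde y_{\tilde n})$, put
\[
K=\Phi(x;y|\delta,\kappa)\,\Phi(\tilde x;\tilde y|-\kappa,-\delta)\,\Psi(x;\tilde y)\,\Psi(\tilde x;y).
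\]

\begin{theorem}\label{thm:def}\leavevmode
\begin{enumerate}
\item[(1)] If $2(m-n)\kappa-2(\tilde m-\tilde n)\delta+c=0$, then $H_k^{x,\tilde x}(\mu)K=H_k^{y,\tilde y}(\nu)K$ for all $k\ge0$.
\item[(2)] Without any balancing condition, the operators $H_k^{x,\tilde x}(\mu)$, $k\ge1$, commute with each other. The first $m+\tilde m$ of them are algebraically independent.
\end{enumerate}
\end{theorem}

Statement (1) for $k=1$ is due to Atai \cite{At}, and the analogue of the theorem in type $A$ is proved in \cite{HLNR}. All the kernel identities above come from the following transformation formula.

\begin{theorem}\label{thm:S}
Let $\alpha,\beta$ be lists of any even lengths with $w(\beta)=w(\alpha)+c(\mu)$. Then for all $k\ge0$, as meromorphic functions,
\begin{equation}\label{master}
S_k(\alpha,\beta;\mu)=S_k(\beta,\alpha;\nu).
\end{equation}
\end{theorem}

\section{Derivation of the kernel identities}

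\subsection{Key identities}

If $\beta$ has weight $w'$, then for $\omega\in\Omega$
\begin{equation}\label{Y}
Y_\beta(z+\omega)=e(-\eta_\omega w')Y_\beta(z),\qquad Y_\beta(z)Y_\beta(-\delta-z)=1,\qquad Y_\beta(z_\omega)=e(-\tfrac12\eta_\omega w').
\end{equation}
The last formula uses that $\beta$ has even length. We also need the function
\[
R_z(u)=\frac{[u+z+2v][u-z]}{[u+z+\delta][u-z-\kappa]},
\]
which is $Y_{\beta}(u)$ for the list $\beta=(-v-z-\kappa,\ z+\delta-v)$ of weight $-2\kappa$. We write $f\{x,\epsilon\}=\prod_{i\in J}f(z_i)$, $Y_x(z)=X_x(-v-z)$, and
\[
\rho(X;z)=\frac{\prod_s[z+\mu_s]}{[\kappa][2z+\delta][2z+\kappa]}\Res_{u=z}X(u).
\]

\begin{lemma}\label{lem:rec}\leavevmode
\begin{enumerate}
\item[(1)] Let $\lambda_i\ge1$, $z=\alpha_i$, $\alpha'=\alpha-\kappa e_i$ and $\lambda'=\lambda-e_i$. Then
\[
V_\lambda(\alpha)=\rho(X_\alpha;z)\,R_z\{\alpha',\lambda'\}\,V_{\lambda'}(\alpha').
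\]
In particular $V_{e_i}(\alpha)=\rho(X_\alpha;\alpha_i)$.
\item[(2)] Let $\epsilon_i\ne0$ and $z=\epsilon_ix_i$, and let $x',\epsilon'$ arise by deleting the $i$th entries. Then
\[
V_\epsilon(x)=\rho(X_x;z)\,R_z\{x',\epsilon'\}\,V_{\epsilon'}(x'),\qquad \rho(X_x;z)=\frac{\prod_s[z+\mu_s]}{[2z][2z+\delta]}X_{x'}(z).
\]
\item[(3)] If $\lambda_i=0$, the factors of $V_\lambda(\alpha)$ containing $\alpha_i$ multiply to the product of $[u+\kappa+\alpha_i]/[u-\alpha_i]$ over the nodes $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V_\lambda(\alpha)/V_{\lambda'}(\alpha')$, the factor indexed by $i$ and the factor indexed by $\{i,j\}$ contribute
\[
\frac{\prod_s[z+\mu_s]}{[\lambda_i\kappa][2z+2v-\lambda_i\kappa]}
\qquad\text{and}\qquad
\frac{[z+\alpha_j+\kappa]}{[z-\alpha_j]}\prod_{l=0}^{\lambda_j-1}R_z(\alpha_j-l\kappa),
\]
respectively. The product of $R_z(z-l\kappa)$ over $0<l<\lambda_i$ telescopes to $[\kappa][2z+\delta]/([\lambda_i\kappa][2z+2v-\lambda_i\kappa])$. This gives (1). Statements (2) and (3) are read off from \eqref{Veps} and \eqref{Vlam}.
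\end{proof}

\begin{lemma}\label{lem:norm}
We have $U_k(\alpha^0;\mu)=u_k(w;\mu)$. Hence \eqref{master} holds when $\beta=\beta^0$, and by symmetry when $\alpha=\alpha^0$.
\end{lemma}

\begin{proof}
The coefficient $V_\lambda(\alpha^0)$ vanishes unless $\lambda=(0,j)$. With $d=a-b+v-\kappa$ we find
\[
s_j:=V_{(0,j)}(\alpha^0)\,Y_{\beta^0}\{\alpha^0,(0,j)\}=\frac{f_j\,[d]_j}{[j\kappa]_j[2a+2v-j\kappa]_j[a+b+v]_j}.
\]
Replacing $w$ by $w-2j\kappa$ lowers both $a$ and $b$ by $j\kappa$. For $k\ge1$ and $\zeta_j=a+v-j\kappa$, collecting factors gives
\[
s_j\,u_{k-j}(w-2j\kappa)=\frac{(-1)^kf_k\,[d]}{[a+b+v]_{2k-1}}\cdot\frac{P(\zeta_j)}{\prod_{0\le l\le k,\ l\ne j}[\zeta_j\pm\zeta_l]},\qquad P(u)=\prod_{l=0}^{k-2}[u\pm(b-l\kappa)].
\]
The last quotient is the residue, at either of the points $\pm\zeta_j$, of the elliptic function $[2u]P(u)/\prod_{l=0}^k[u\pm\zeta_l]$. Therefore
\begin{equation}\label{inv}
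\sum_{j=0}^ks_j\,u_{k-j}(w-2j\kappa)=0\qquad(k\ge1).
\end{equation}
(This is a form of the elliptic Bressoud inversion; cf.\ \cite{Wa}.) By \eqref{inv} for $\nu$, the right side of \eqref{defU} vanishes at $\alpha=\alpha^0$ for $k\geq1$. So $U_k(\alpha^0)$ satisfies the recursion \eqref{inv} and equals $u_k$. The right side of \eqref{defU} is then $S_k(\beta^0,\alpha;\nu)$.
\end{proof}

To control quasi-periodicity, call $\pm\prod_j[\ell_j]^{n_j}$ a \emph{monomial} if the $\ell_j$ are linear forms in the variables and parameters with coefficients in $\frac12\Z$. Its \emph{index} is the quadratic form $\sum_jn_j\ell_j^2$. The transformation law of $[u]$ has two consequences.
\begin{itemize}
\item Translating a variable by an element of $4\Omega$ multiplies a monomial by an exponential factor that depends only on its index. Hence a sum of monomials of one index vanishes identically in that variable if it has infinitely many zeros modulo $4\Omega$.
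\item Suppose that a variable $u$ has integer coefficients in all the $\ell_j$, and that the index depends on $u$ only through a linear term $2\theta u$. Then $u\mapsto u+\omega$ multiplies the monomial by $e(\eta_\omega\theta)$, for every $\omega\in\Omega$.
\end{itemize}

\begin{lemma}\label{lem:index}
Let $w=w(\alpha)$ and $w(\beta)=w'=w+c$, and put
\[
q(w)=\sum_s\mu_s^2-\delta^2-2\kappa^2+\kappa w-\delta(w+c),\qquad Q_k(w)=\sum_{l=0}^{k-1}q(w-2l\kappa).
\]
Then $V_\lambda(\alpha)Y_\beta\{\alpha,\lambda\}$ has index $Q_{|\lambda|}(w)$. Each of $U_k(\alpha;\mu)$, $S_k(\alpha,\beta;\mu)$ and $S_k(\beta,\alpha;\nu)$ is a sum of monomials of index $Q_k(w)$.
\end{lemma}

\begin{proof}
The index of $Y_\beta(z)$ is $-w'(2z+\delta)$. For $z=\alpha_i$, the index of $\rho(X_\alpha;z)$ is
\[
\sum_s(z+\mu_s)^2-\kappa^2-(2z+\delta)^2+(w-2z-\kappa)(2z+\kappa).
\]
These two add up to $q(w)$. Since $Y_\beta R_z$ belongs to a list of weight $w'-2\kappa$, Lemma \ref{lem:rec}(1) gives the first claim by induction. Next, $\sum\nu_s^2-\sum\mu_s^2=-2vc$, so $q$ and $Q_k$ are invariant under $(\mu,w)\leftrightarrow(\nu,w')$. The other claims follow by induction from \eqref{inv}, \eqref{defU} and \eqref{S}.
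\end{proof}

For $x=(x_1,\dots,x_m)$ put
\[
S_k(x,\beta)=\sum_\epsilon h_\epsilon,\qquad h_\epsilon=V_\epsilon(x)\,Y_\beta\{x,\epsilon\}\,U_{k-|\epsilon|}(x_{J^c}).
\]
For the moment, let $U_k(x)$ be defined by \eqref{defU} with $S_k(x,\beta^0)$ on the left, $Y_x$ on the right, and $w=2m\kappa$. The next lemma, with all $N_i=1$, shows that this agrees with the notation of Section 2 and proves \eqref{Hx}.

\begin{lemma}\label{lem:string}
Let $\alpha$ be generic subject to $\alpha_{2i-1}+\alpha_{2i}=(N_i-1)\kappa$ with $N_i\in\N$. Let $x$ consist of the strings $\alpha_{2i-1}-l\kappa$, $0\le l<N_i$. Then $X_\alpha=X_x$, $U_k(\alpha)=U_k(x)$ and $S_k(\alpha,\beta)=S_k(x,\beta)$, the last term by term.
\end{lemma}

\begin{proof}
The equality $X_\alpha=X_x$ is a telescoping, and no denominator on either side vanishes. By \eqref{Vlam}, $V_\lambda(\alpha)=0$ if $\lambda_{2i-1}+\lambda_{2i}>N_i$ for some $i$. By \eqref{Veps}, $V_\epsilon(x)=0$ unless $\epsilon$ has the pattern $(1,\dots,1,0,\dots,0,-1,\dots,-1)$ along each string.

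The remaining $\lambda$ and $\epsilon$ correspond bijectively, with $\lambda_{2i-1}$ and $\lambda_{2i}$ counting the entries $1$ and $-1$ on the $i$th string. The $z_j$ are then the nodes of $(\alpha,\lambda)$, and $x_{J^c}$ consists of the strings of $\alpha-\kappa\lambda$. Remove one end of a string at a time. Parts (1) and (2) of Lemma \ref{lem:rec} then give $V_\lambda(\alpha)=V_\epsilon(x)$. The lemma follows from \eqref{defU} by induction on $k$.
\end{proof}

The lemma also applies to $\alpha^0$ with $w=2m\kappa$, since no denominator vanishes at $\alpha_1=-\mu_1$. We call the resulting string $x^0$.

\begin{lemma}\label{lem:U1}
The difference $U_1(\alpha)-A^0(X_\alpha,w)$ depends on $\alpha$ only through $w=w(\alpha)$.
\end{lemma}

\begin{proof}
As in \cite[Section 3.3]{KNS}, we sum the residues of the elliptic function
\[
\frac{\prod_s[z+\mu_s]}{[\kappa][2z+\delta][2z+\kappa]}X_\alpha(z)Y_{\beta^0}(z).
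\]
The pole $\alpha_i$ gives $V_{e_i}(\alpha)Y_{\beta^0}(\alpha_i)$, and the pole $-v-b$ gives $-V_{(0,1)}(\beta^0;\nu)Y_\alpha(b)$. By \eqref{Y}, the poles $z_\omega$ give $A^0(X_\alpha,w)$, and the poles $\frac12(\omega-\kappa)$ give a function of $w$. There are no other poles. Comparison with \eqref{defU} for $k=1$ proves the lemma.
\end{proof}

This proves \eqref{H1}, and hence $H_1^x=E+\text{const}$. Substituting $\langle\emptyset,y\rangle$ and $\nu$ in \eqref{H1} gives
\[
\widetilde H_1^y(\nu)=-\frac{[\delta]}{[\kappa]}E_y^{(-\mu|-\kappa,-\delta)}+\text{const}.
\]
By the sign symmetry of $E$ \cite[Section 2.3]{KNS}, the operator on the right is $E_y^{(\mu|\kappa,\delta)}$.

\subsection{Case of one undeformed side}

Let $\gamma$ run over the roots $\pm2e_i$ and $\pm e_i\pm e_j$, with coroots $\gamma^\vee=\pm e_i$ and $\pm e_i\pm e_j$. For $l\in\Z$ let $D_{\gamma,l}$ be the divisor $(\gamma,x)+l\delta\in\Omega$. Each component of $D_{\gamma,0}$ is fixed pointwise by a reflection in $W\ltimes\Omega^m$. Hence a $W$-invariant elliptic function cannot have a simple pole along it.

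\begin{proposition}\label{prop:ind}
Let $\beta$ be a generic list of weight $w'=2m\kappa+c$.
\begin{enumerate}
\item[(a)] The function $U_k(x)$ is $W$-invariant and elliptic. Its poles are simple and lie on the divisors $D_{\gamma,1}$.
\item[(b)] If $\epsilon$ vanishes on the support of $\gamma$, then $h_\epsilon+h_{\epsilon+\gamma^\vee}$ has no pole along $D_{\gamma,1}$. The terms not belonging to such a pair have no pole there.
\item[(c)] We have $S_k(x,\beta;\mu)=S_k(\beta,x;\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
F(x;\beta)=S_k(\beta,x;\nu)-\sum_{\epsilon\ne0}h_\epsilon ,
\]
so that (c) reads $F(x;\beta)=U_k(x)$. By Lemmas \ref{lem:norm} and \ref{lem:string},
\begin{equation}\label{Fvals}
F(x;\beta^0)=U_k(x),\qquad F(x^0;\beta)=U_k(x^0).
\end{equation}
This settles $m=0$. Let $m\geq1$, and assume the proposition for fewer variables and all $k$.

The sum $S_k(\beta,x;\nu)$ depends on $x$ only through the telescoped products
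\[
Y_x\{\beta,\lambda\}=\prod_{i,j}\frac{[\beta_i+v-\lambda_i\kappa\pm x_j]}{[\beta_i+v\pm x_j]}.
\]
Together with Lemma \ref{lem:index} and the induction hypothesis, this shows that $F$ is $W$-invariant and elliptic. Its poles are at most simple, and lie on the divisors $\pm x_j+\beta_i+v\in\Omega$, $D_{\gamma,0}$ and $D_{\gamma,1}$. Those on $D_{\gamma,0}$ are excluded by invariance.

\emph{The poles depending on $\beta$.} It suffices to consider $x_m=z:=-v-\beta_i$. Put $x'=(x_1,\dots,x_{m-1})$ and $\beta'=\beta-\kappa e_i$. At $x_m=z$ we have
\[
Y_\beta R_z=Y_{\beta'},\qquad Y_xR_{\beta_i}=Y_{x'}.
\]
In $\sum h_\epsilon$ only the terms with $\epsilon_m=1$ are singular. In $S_k(\beta,x;\nu)$ only those with $\lambda_i\ge1$ are singular. By Lemma \ref{lem:rec}, the two residues are
\[
\rho(X_x;z)\Res_{u=z}Y_\beta(u)\cdot S_{k-1}(x',\beta';\mu)
\quad\text{and}\quad
V_{e_i}(\beta;\nu)\Res_{x_m=z}Y_x(\beta_i)\cdot S_{k-1}(\beta',x';\nu).
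\]
Use $\prod_s[\beta_i+\nu_s]=\prod_s[z+\mu_s]$ and $Y_{x'}(\beta_i)=X_{x'}(z)$. Both prefactors then reduce to
\[
\frac{\prod_s[z+\mu_s]}{[2z]}\,X_{x'}(z)\prod_{j\ne i}\frac{[\beta_i+\beta_j+\kappa]}{[\beta_i-\beta_j]}.
\]
So the residues cancel, by (c) for $m-1$ variables.

\emph{The poles on $D_{\gamma,1}$.} Let $I$ be the support of $\gamma$. For $\epsilon\neq0$, the factor $V_\epsilon$ is singular along $D_{\gamma,1}$ only if $\epsilon|_I=\gamma^\vee$, and the factor $U_{k-|\epsilon|}(x_{J^c})$ only if $\epsilon|_I=0$. By \eqref{Y}, the restriction of $Y_\beta\{x,\gamma^\vee\}$ to $D_{\gamma,1}$ depends only on the weight of $\beta$. So the same is true of the polar part of $h_{\gamma^\vee}$, and (b) for $\epsilon=0$, once known for generic $\beta$, holds for every list of that weight which is regular there.

Let $\epsilon\ne0$ and $\epsilon|_I=0$, and put $Y'=Y_\beta\prod_{j\in J}R_{z_j}$. This function belongs to a list of weight $2|J^c|\kappa+c$. Repeated use of Lemma \ref{lem:rec}(2) gives
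\[
h_\epsilon+h_{\epsilon+\gamma^\vee}=V_\epsilon(x)Y_\beta\{x,\epsilon\}\Bigl(U_{k-|\epsilon|}(x_{J^c})+V_{\gamma^\vee}(x_{J^c})\,Y'\{x,\gamma^\vee\}\,U_{k-|\epsilon|-|I|}(x_{J^c\setminus I})\Bigr).
\]
This is regular along $D_{\gamma,1}$, by (b) for the variables $x_{J^c}$. Therefore $F+h_{\gamma^\vee}$ is regular along $D_{\gamma,1}$, and the polar part of $F$ does not depend on $\beta$.

\emph{Conclusion.} For two generic lists $\beta,\hat\beta$ of weight $w'$, the difference $F(x;\beta)-F(x;\hat\beta)$ is a holomorphic elliptic function, hence a constant. It vanishes at $x^0$ by \eqref{Fvals}. Letting $\hat\beta$ tend to $\beta^0$, we obtain $F(x;\beta)=U_k(x)$. This is (c), and the properties of $F$ found above give (a) and (b).
\end{proof}

We can now show that $U_k(x)=0$ for $k>m$, by induction on $m$. All $h_\epsilon$ with $\epsilon\ne0$ vanish, so $U_k(x)$ has no poles by (a) and (b). Its constant value is $U_k(x^0)=u_k(2m\kappa)$, which contains the factor $[m\kappa]_k=0$. Thus $H_k^x=0$ for $k>m$.

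\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Eliminate $\mu_8$ by the condition $w(\beta)=w(\alpha)+c$. By Proposition \ref{prop:ind}(c) and Lemma \ref{lem:string}, the identity \eqref{master} holds whenever $\alpha_{2i-1}+\alpha_{2i}\in\N\kappa$ for all $i$. By Lemma \ref{lem:index}, the difference of its two sides is a sum of monomials of one index. As a function of $\alpha_2$ it has infinitely many zeros modulo $4\Omega$, so the condition on $\alpha_1+\alpha_2$ can be removed. We treat $\alpha_4,\alpha_6,\dots$ in the same way, one after another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}(1) and of the identities in Theorem \ref{thm:main}]
Let $\alpha=\langle x,\tilde x\rangle$ and $\beta=\langle y,\tilde y\rangle$. The balancing condition is $w(\beta)=w(\alpha)+c$, and
\[
Y_\beta(z)=\prod_l\frac{[z\pm y_l+v-\kappa]}{[z\pm y_l+v]}\prod_l\frac{[z\pm\tilde y_l+\delta]}{[z\pm\tilde y_l]}.
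\]
The function $K$ is even in each variable. Shifting $x_i$ by $\delta$ multiplies it by $Y_\beta(x_i)$, and shifting $\tilde x_j$ by $-\kappa$ multiplies it by $Y_\beta(\tilde x_j-v)$. Hence $T^\lambda K/K=Y_\beta\{\alpha,\lambda\}$ for every nonzero term of \eqref{H}, and
\[
H_k^{x,\tilde x}(\mu)K=S_k(\alpha,\beta;\mu)K.
\]
In the same way $H_k^{y,\tilde y}(\nu)K=S_k(\beta,\alpha;\nu)K$. So Theorem \ref{thm:def}(1) follows from \eqref{master}. The identities of Theorem \ref{thm:main} are the cases $\tilde m=\tilde n=0$ and $\tilde m=n=0$.
\end{proof}

We record the quasi-periodicity of the operators \eqref{H}. Let $N=\sum_ix_i^2/\delta-\sum_j\tilde x_j^2/\kappa$. For a nonzero term of \eqref{H}, the sum of $2u+\delta$ over the nodes $u$ is $T^\lambda N-N$. By Lemma \ref{lem:index}, the coefficient of a shift $T$ in $H_k^{x,\tilde x}$ is therefore a sum of monomials of index
\begin{equation}\label{opindex}
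Q_k(w)+(w+c)(TN-N),\qquad w=2m\kappa-2\tilde m\delta .
\end{equation}
In particular $H_k^x\in\cD_m$. Likewise $\widetilde H_k^y(\nu)$ lies in the algebra $\cD_n$ for the parameters $(\mu|\kappa,\delta)$.

\section{Application to commuting families}

\subsection{Case of the van Diejen operators}

In this subsection $\tilde m=0$, and we write $G(u)=G(u|\delta)$.

\begin{proposition}\label{prop:comm}
The operators $H_k^x$ commute with each other.
\end{proposition}

\begin{proof}
Suppose that a commutator $C=\sum_\xi c_\xi T^\xi$ of two of them is nonzero. Its coefficients have poles only on the divisors $D_{\gamma,l}$.

\emph{Step 1: regularity.} Take a generic list $\beta$ of weight $2m\kappa+c$, and let $g=\prod_{i,j}G(\pm x_i+v-\kappa-\beta_j)$. Then $g^{-1}H_kg=\sum h_\epsilon T^\epsilon$. Let $\cO$ be the ring of $W$-invariant elliptic functions without poles along any $D_{\gamma,l}$, and let $f\in\cO$.

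If $\epsilon$ vanishes on the support of $\gamma$, then $T^\epsilon f=T^{\epsilon+\gamma^\vee}f$ on $D_{\gamma,1}$. By Proposition \ref{prop:ind}(b), $\sum h_\epsilon T^\epsilon f$ has no pole along $D_{\gamma,1}$. By invariance it has none along $D_{\gamma,0}$. Thus $g^{-1}H_kg$ preserves $\cO$, and so does $g^{-1}Cg=\sum\tilde c_\xi T^\xi$. The functions $c_\xi$ and $\tilde c_\xi$ have the same order along each $D_{\gamma,l}$.

\emph{Step 2: poles of an extremal coefficient.} Let $\xi$ have maximal Euclidean length among the exponents with $c_\xi\ne0$. Take a generic point $x^*$ of a component of $D_{\gamma,l}$, and restrict to the line $x=x^*+t\gamma^\vee$. Put $\xi'=\xi+(l-(\gamma,\xi))\gamma^\vee$. A point $x^*+\xi''\delta$ lies in the $W\ltimes\Omega^m$-orbit of $x^*+\xi\delta$ only for $\xi''=\xi,\xi'$. For $f\in\cO$ we have
\begin{equation}\label{refl}
f(x^*+t\gamma^\vee+\xi'\delta)=f(x^*-t\gamma^\vee+\xi\delta).
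\end{equation}

For generic $u_0$, the symmetric polynomials in the functions $1/(\wp(x_i)-\wp(u_0))$ belong to $\cO$. They separate orbits, and they provide local coordinates at points with trivial stabilizer. Choose such a polynomial $f$ that is nonzero at $x^*+\xi\delta$ and vanishes to high order on the other orbits sampled by $C$. Then $\tilde c_\xi T^\xi f+\tilde c_{\xi'}T^{\xi'}f$ is regular at $t=0$, where only one term is present if $\xi'=\xi$. So $c_\xi$ is regular if $\xi'=\xi$ or $c_{\xi'}=0$.

In the remaining case, $x^*+\xi\delta$ has trivial stabilizer. Choose a second such polynomial $f_1$ whose derivative there along $\gamma^\vee$ is nonzero. Using both $f$ and $ff_1$, we see that $\tilde c_\xi\,(T^\xi f)(T^\xi f_1-T^{\xi'}f_1)$ is regular. By \eqref{refl}, the pole of $c_\xi$ is at most simple. Finally,
\[
|\xi'|^2-|\xi|^2=|\gamma^\vee|^2\,l\,\bigl(l-(\gamma,\xi)\bigr),
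\]
and $D_{\gamma,l}=D_{-\gamma,-l}$. By maximality, $c_\xi$ has at most simple poles, and only on the divisors $D_{\gamma,l}$ with $0\le l<(\gamma,\xi)$.

\emph{Step 3: self-adjointness.} Call the roots $\pm e_i\pm e_j$ short. Extend \eqref{Veps} to all $\xi\in\Z^m$ by
\begin{gather*}
V_\xi=N_\xi\Big/\prod_\gamma\prod_{0\le l<(\gamma,\xi)}[(\gamma,x)+l\delta],\\
N_\xi=\prod_{i,s}\ \prod_{0\le l<|\xi_i|}[\operatorname{sgn}(\xi_i)x_i+\mu_s+l\delta]\prod_{\gamma\ \mathrm{short}}\ \prod_{0\le l<(\gamma,\xi)}[(\gamma,x)+\kappa+l\delta].
\end{gather*}
The function $V_\xi$ satisfies \eqref{qp}. The weight function
\[
\Delta=\prod_{i,s}G(\pm x_i+\mu_s)\prod_{\gamma\ \mathrm{short}}G((\gamma,x)+\kappa)\Big/\prod_\gamma G((\gamma,x))
\]
satisfies $T^\xi\Delta/\Delta=V_\xi(x)/V_{-\xi}(x+\xi\delta)$. Consider the anti-automorphism $*$ that fixes functions and sends $T^\xi$ to $\Delta^{-1}T^{-\xi}\Delta$. It gives
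\[
(\phi V_\xi T^\xi)^*=\phi(x-\xi\delta)V_{-\xi}T^{-\xi}.
\]
By \eqref{Hx} we have $H_k^*=H_k$, and so $C^*=-C$. The elliptic functions $\phi_\xi=c_\xi/V_\xi$ therefore satisfy
\[
\phi_\xi(x)=-\phi_{-\xi}(x+\xi\delta).
\]

Take $\xi$ as in Step 2. The left side has poles only at zeros of $N_\xi(x)$, and the right side only at zeros of $N_{-\xi}(x+\xi\delta)$. For generic parameters these two divisors have no common component, so $\phi_\xi$ is a constant. Since $-1\in W$, we have $\phi_{-\xi}=\phi_\xi$. Hence $\phi_\xi=0$, a contradiction.
\end{proof}

\subsection{The commutant}

Order the exponents $\xi$ lexicographically. The leading exponent of a nonzero $W$-invariant operator is a partition.

\begin{lemma}\label{lem:lead}
Assume only \eqref{nondeg}. If two nonzero elements of $\cA_m(\mu|\delta,\kappa)$ have the same leading exponent, then their leading coefficients have a constant ratio.
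\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $x'=(x_2,\dots,x_m)$, let $T_1=T^{e_1}$, and put
\[
g=\frac{\prod_sG(x_1+\mu_s)}{G(2x_1)}\prod_{j\ge2}\frac{G(x_1\pm x_j+\kappa)}{G(x_1\pm x_j)},\qquad
\psi(u)=\frac{[u+\kappa][u+\delta-\kappa]}{[u][u+\delta]}.
\]
A direct computation gives $gEg^{-1}=T_1+E_0(x_1)+E_-T_1^{-1}$, where $E_-$ is a function. The operator $E_0(x_1)$ is obtained from $E'=E_{x'}^{(\mu|\delta,\kappa)}$ by two changes:
\begin{itemize}
\item the coefficient of $T^{\pm e_j}$ is multiplied by $\psi(\pm x_j-x_1)$;
\item the term of \eqref{A0} indexed by $\omega$ is multiplied by $\psi(z_\omega-x_1)$.
\end{itemize}

For nonzero $C\in\cA_m$ write $gCg^{-1}=\sum_{j\le d}C_j(x_1)T_1^j$ with $C_d\ne0$. By \eqref{qp}, each $C_j(x_1)$ lies in $\cD_{m-1}$ and has coefficients elliptic in $x_1$. Commutation with $gEg^{-1}$ gives, at order $T_1^{d+1}$, the relation $C_d(x_1+\delta)=C_d(x_1)$. So $C_d$ does not depend on $x_1$. At order $T_1^d$ it gives
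\begin{equation}\label{sub}
C_{d-1}(x_1+\delta)-C_{d-1}(x_1)+E_0(x_1)C_d-C_dE_0(x_1+d\delta)=0.
\end{equation}

Since $\delta$ has infinite order in $\C/\Omega$ and $\C$ is divisible, there is a group homomorphism $\chi\colon\C/\Omega\to\C$ with $\chi(\delta)=1$. For elliptic functions of $x_1$ define
\[
L(f)=\sum_{p\in\C/\Omega}\chi(p)\Res_{x_1=p}f.
\]
This functional is translation invariant, because the residues sum to zero. The function $\psi(t-x_1)$ has opposite nonzero residues at $t$ and $t+\delta$, so $L$ takes on it a nonzero value independent of $t$.

Apply $L$ to each coefficient of \eqref{sub}, with $x'$ fixed and generic. We obtain $E'C_d=C_dE'$, so $C_d\in\cA_{m-1}$. The induction hypothesis now determines the leading coefficient of $C_d$, and hence that of $C$, up to a constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ops}]
The leading exponent of $H_k$ is $(1^k)$ for $k\le m$. So the products $\prod_kH_k^{\xi_k-\xi_{k+1}}$, with $\xi_{m+1}=0$, have all the partitions $\xi$ as leading exponents, each exactly once. They are thus linearly independent. By Lemma \ref{lem:lead}, subtracting a multiple of one of them lowers the leading exponent of any nonzero element of $\cA_m$. There are only finitely many partitions with at most $m$ parts below a given one, so these products span $\cA_m$.
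\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take a generic line in the parameter space, with coordinate $t$, passing through the given point at $t=0$. If the balancing condition holds, take the line inside the balancing hyperplane. We construct operators
\[
\hat H_k=H_k+\sum_{j<k}b_{kj}(t)H_j\qquad(0\le k\le m),
\]
with $b_{kj}$ meromorphic, that are regular at $t=0$.

Suppose this is done for $j<k$. If $H_k$ has a pole of order $r$ at $t=0$, its leading polar coefficient belongs to $\cA_m$ at $t=0$. That coefficient involves only shifts $T^\epsilon$ with $|\epsilon|<k$, because the coefficients $V_\epsilon$ with $|\epsilon|=k$ are regular. By Lemma \ref{lem:lead} it is a linear combination of the $\hat H_j|_{t=0}$ with $j<k$. Subtracting $t^{-r}$ times the same combination of the $\hat H_j$ lowers $r$, and we repeat. The operators $\hat H_k|_{t=0}$ commute and have leading exponents $(1^k)$. As in the preceding proof, those with $k\geq1$ freely generate $\cA_m$.

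Now assume the balancing condition and $m\ge n$. Let $\hat H_k^y$ be the same combination of the $H_j^y(\nu)$, so that $\hat H_k^x\Phi=\hat H_k^y\Phi$. If $\hat H_k^y$ had a pole at $t=0$, its leading polar coefficient $B=\sum_\epsilon b_\epsilon(y)T_y^\epsilon$ would satisfy $B\Phi=0$. Choose $\epsilon$ with $b_\epsilon\ne0$ and $|\epsilon|$ maximal, and take the residues of $B\Phi/\Phi$ at $x_l=-v-\epsilon_ly_l$ for all $l$ in the support of $\epsilon$. Since $\kappa,2v\notin\Omega$, the result is a nonzero multiple of $b_\epsilon$, a contradiction.

So $\hat H_k^y$ is regular, and we define $\pi$ by $\hat H_k^x\mapsto\hat H_k^y$ at $t=0$. Both algebras are commutative, so the kernel identity passes from the generators to all elements. The images with $1\le k\le n$ have leading exponents $(1^k)$, so $\pi$ is surjective.
\end{proof}

\subsection{Case of the deformed operators}

\begin{proof}[Proof of Theorem \ref{thm:def}(2)]
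\emph{Commutativity.} Let $C=\sum_Tc_T\,T$ be the commutator of $H_k^{x,\tilde x}$ and $H_l^{x,\tilde x}$, and put $w=2m\kappa-2\tilde m\delta$. Suppose first that $w+c=2n\kappa$ for an integer $n\ge0$. Theorem \ref{thm:def}(1) with $\tilde n=0$ and Proposition \ref{prop:comm} give $CK=0$. This equation has the form
\[
\sum_Tc_T(x,\tilde x)\,\varphi_T(y_1)\cdots\varphi_T(y_n)=0,
\]
where $\varphi_T$ is the quotient $TK/K$ for $n=1$.

For generic $x,\tilde x$, the functions $\varphi_T(y)$ have different divisors, so no two are proportional. Let $n$ be at least the number of shifts $T$ that can occur, and fix one of them. For each $T'\ne T$, apply in a separate variable $y_j$ a linear functional that kills $\varphi_{T'}$ but not $\varphi_T$. This shows that $c_T=0$.

Thus $c_T$, as a function of $\mu_8$, vanishes along an infinite arithmetic progression with step $2\kappa$. By \eqref{opindex} it is a sum of monomials of the single index $Q_k+Q_l+(w+c)(TN-N)$. Hence it vanishes identically.

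\emph{Algebraic independence.} Grade the operators by giving degree $1$ to the shifts attached to the entries $x_i$ and $\tilde x_j-v$, and degree $-1$ to their inverses. The top component of $H_k$ is $D_k=\sum V_\lambda(\alpha)T^\lambda$, summed over the $\lambda$ with $|\lambda|=k$ supported on these entries. It suffices to prove that $D_1,\dots,D_{m+\tilde m}$ are algebraically independent. In each degree this amounts to the nonvanishing of a determinant formed from values of coefficients. These determinants are holomorphic at generic points of $\delta=\kappa$, so it suffices to treat that case.

Let $z=\alpha_i$ be one of the chosen entries, with $\lambda_i\ge1$ and $V_\lambda(\alpha)\neq0$, and put $\lambda'=\lambda-e_i$. By Lemma \ref{lem:rec}(3), for either kind of variable, the function $T^{e_i}V_{\lambda'}(\alpha)$ equals $V_{\lambda'}(\alpha-\kappa e_i)$ times the product over the remaining nodes $u$ of
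\[
\frac{[u+z+2v][u-z+\kappa-\delta]}{[u+z+\delta][u-z-\delta]}.
\]
For $\delta=\kappa$ this is $R_z(u)$. Lemma \ref{lem:rec}(1) then gives
\[
V_\lambda T^\lambda=(V_{e_i}T^{e_i})(V_{\lambda'}T^{\lambda'}).
\]
Write $\tau_i$ and $\tilde\tau_j$ for the operators $V_{e}T^{e}$ of the entries $x_i$ and $\tilde x_j-v$. It follows that they commute, and that
\[
\sum_{k\ge0}D_kt^k=\prod_{i=1}^m(1+t\tau_i)\prod_{j=1}^{\tilde m}(1-t\tilde\tau_j)^{-1}.
\]
They are algebraically independent, since they shift different variables. Taking logarithms, we see that $D_1,\dots,D_{m+\tilde m}$ generate the same algebra as the power sums $\sum_j\tilde\tau_j^{\,k}-\sum_i(-\tau_i)^k$ for $1\le k\le m+\tilde m$. The Jacobian of these is a nonzero multiple of a Vandermonde determinant.
\end{proof}

In particular $\widetilde H_k^y(\nu)$ commutes with $\widetilde H_1^y(\nu)$, and hence with $E_y^{(\mu|\kappa,\delta)}$. Together with \eqref{opindex}, this shows that $\widetilde H_k^y(\nu)\in\cA_n(\mu|\kappa,\delta)$, which completes the proof of Theorem \ref{thm:main}. By Theorem \ref{thm:ops}, $\widetilde H_k^y(\nu)$ is a polynomial in the operators \eqref{Hx} with parameters $(\mu|\kappa,\delta)$. We have not determined these polynomials in closed form.

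\appendix
\section{Remarks on the balancing condition}

The balancing condition is known to be needed for the first order identity itself \cite{At}. It cannot be avoided by changing the operator on the other side either.

\begin{proposition}
Assume \eqref{nondeg} and $m,n\ge1$, and put $\theta=2(m-n)\kappa+c$. If $E_x\Phi=B\Phi$ for some finite sum $B=\sum_\xi b_\xi(y)T_y^\xi$ with meromorphic coefficients, then $\theta\in\Omega$.
\end{proposition}

\begin{proof}
The function $B\Phi/\Phi$ is elliptic in $x_1$. So are all the terms of $E_x\Phi/\Phi$, except possibly the two terms $h_\pm$ that shift $x_1$. Under $x_1\mapsto x_1+\omega$ these are multiplied by $e(\pm\eta_\omega\theta)$. They are linearly independent, because only $h_+$ has a pole along $x_1+y_1+v=0$. Hence $\eta_\omega\theta\in\Z$ for all $\omega\in\Omega$. For a basis $\omega_1,\omega_2$ of $\Omega$, the Legendre relation $\eta_{\omega_1}\omega_2-\eta_{\omega_2}\omega_1=\pm1$ then gives $\theta\in\Omega$.
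\end{proof}

\end{document}
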